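# Refined universality for critical KCM: upper bounds by sprinkled paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional critical kinetically constrained models (KCM) fall into seven classes, according to the order of magnitude of the logarithm of their mean infection time. Hartarsky [11] completed this classification by proving five of the upper bounds. We give a short common proof of these five bounds and of a sixth, due to Hartarsky, Martinelli and Toninelli [14]. We fix one random sprinkling of helping sets per dyadic scale and build every droplet out of pieces of these sprinklings. Moving droplets then becomes a deterministic pebble game, and a single third moment computation turns the cost of a strategy into a bound on the infection time.

## 1 Introduction

Kinetically constrained models are Glauber dynamics in which a site may be updated only when enough of its neighbourhood is infected. They were proposed as models of the liquid-glass transition [9], and were first treated rigorously in general form in [7]. We refer to [17] for background.

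Their deterministic relative, bootstrap percolation, was classified in two dimensions in [5, 6]. The classification of critical KCM is finer. It was developed in [13, 14, 19, 20], and reached its final form with the lower bounds of Hartarsky and Marêché [12] and the upper bounds of Hartarsky [11]. Our purpose is to simplify this last step.

### 1.1 Models

Fix an *update family* $\mathcal U$, that is, a finite nonempty set of *rules*, each a finite nonempty subset of $\mathbb Z^2\setminus\{0\}$. We identify a configuration with its set $\omega\subset\mathbb Z^2$ of *infected* sites. Put $c_x(\omega)=1$ if $x+U\subset\omega$ for some rule $U$, and $c_x(\omega)=0$ otherwise. In the $\mathcal U$-KCM, each site with $c_x=1$ is resampled at rate one, and comes out infected with probability $q$. The product measure $\mu$ of density $q$ is reversible, with Dirichlet form
$$\mathcal D(f)=q(1-q)\sum_{x\in\mathbb Z^2}\mu\Big(c_x(\omega)\big(f(\omega\triangle\{x\})-f(\omega)\big)^2\Big).$$
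We study the first time $\tau_0$ at which the origin is infected, for the process started from $\mu$, as $q\to0$.

The *closure* $[A]$ is obtained from $A$ by repeatedly adding sites with $c_x=1$. We write $[A]_\Lambda$ when only sites of $\Lambda$ may be added. A region of the plane stands for its set of sites when appropriate, and $B(x,\varrho)$ is the closed Euclidean ball.

### 1.2 Universality setting

For a direction $u$, let $\mathbb H_u=\{x:\langle x,u\rangle<0\}$. The direction is *unstable* if $\mathbb H_u$ contains a rule, and *stable* otherwise. The family is *critical* if every open semicircle contains a stable direction and some semicircle contains only finitely many.

The *difficulty* $\alpha(u)$ is $0$ for unstable $u$, and $\infty$ for stable $u$ which is not isolated among the stable directions. For isolated stable $u$, it is the least size of a set $Z$ such that $[\mathbb H_u\cup Z]\setminus\mathbb H_u$ is infinite. This is a positive integer [5, Lemma 2.8]. The difficulty $\alpha$ of $\mathcal U$ is the minimum, over open semicircles, of the largest difficulty in the semicircle. We call $u$ *hard* if $\alpha(u)>\alpha$, and *easy* otherwise.

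A critical family is *unbalanced* if it has two opposite hard directions, and *balanced* otherwise. It is *rooted* if it has two distinct hard directions which are not opposite, and *unrooted* otherwise. It is *semi-directed* if it has exactly one hard direction, and *isotropic* if it has none.

### 1.3 Results

**Theorem 1** (Refined universality [11, Theorem 1]). *Let $\mathcal U$ be critical with difficulty $\alpha$. Then $\mathbb E_\mu[\tau_0]=\exp(\Theta(\Psi))$ as $q\to0$, where $\Psi$ is given by the following table.*

| Class | Stable directions | Type | $\Psi$ |
|---|---|---|---|
| (a) | infinitely many | unbalanced | $q^{-2\alpha}\log^4(1/q)$ |
| (b) | infinitely many | balanced | $q^{-2\alpha}$ |
| (c) | finitely many | unbalanced rooted | $q^{-\alpha}\log^3(1/q)$ |
| (d) | finitely many | unbalanced unrooted | $q^{-\alpha}\log^2(1/q)$ |
| (e) | finitely many | balanced rooted | $q^{-\alpha}\log(1/q)$ |
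| (f) | finitely many | semi-directed | $q^{-\alpha}\log\log(1/q)$ |
| (g) | finitely many | isotropic | $q^{-\alpha}$ |

Two parts of this statement are quoted in [11] from other papers, and we quote them in the same way.

- The lower bounds $\mathbb E_\mu[\tau_0]\ge\exp(\Omega(\Psi))$ are in [12]. Those for (b), (d) and (g) go back to [5, 13, 20].
- The upper bound in (a) holds for every critical family, by [19, Theorem 2].

We prove the upper bounds in (b)–(g). These comprise the five established in [11], and (c), which is imported there from [14]. For general families of class (e), the full argument in [11] loses a factor $\log\log\log(1/q)$ in the exponent, and the removal of this factor is sketched. No such factor arises here.

The proof in [11] establishes Poincaré inequalities for nested events, class by class. It requires contracted versions of these events, estimates on their probabilities given their own translates, and several auxiliary dynamics analysed in [10, 14, 15, 16, 19]. We need none of these, and we use no lemma of [11].

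### 1.4 Organisation

Section 2 describes the argument and the origin of its ingredients. Section 3 sets up the geometry and the pebbles, and Section 4 gives the rules of the game. In Sections 5 and 6 we construct a mobile droplet for each class. Everything up to that point is deterministic. Section 7 introduces the randomness and concludes for all six classes at once.

## 2 Mechanisms

This section is informal, and the proofs do not depend on it.

### 2.1 Moving droplets

The physical picture is that of [11], which builds on [14, 16, 19]. A rare droplet, of probability $e^{-O(\beta)}$, travels a distance $e^{O(\beta)}$ to the origin. Here $\beta$ is of order $q^{-\alpha}$ for balanced models and $q^{-\alpha}\log^2(1/q)$ for unbalanced ones.

A droplet which can only copy itself forwards covers a distance $m$ with $O(\log m)$ copies present at a time. This is the *East* motion (see [8], and [4] for its counterpart in reversible computation). If the new copy can also erase the old one, two copies suffice. This is the *CBSEP* motion, named after the process in [15]. Nested droplets, infected frames and successive one-directional extensions are likewise taken from [11, 14, 16].

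We implement these motions by canonical paths. This method was used for the East model in [2], and was mentioned as an option for class (c) in [14, Section 2]. At the lattice scale we adapt the separator strategy for pebbling of Lipton and Tarjan [18].

### 2.2 Sprinkling

The difficulty with paths is that a prescribed infection costs $\log(1/q)$, which is too much for balanced models. We therefore add helping sets at random positions. A set of $\alpha$ infections planted uniformly on a segment of length $q^{-\alpha}$ is hard to detect, and costs only $O(1)$. We measure this through moments of a likelihood ratio, as is customary for planted structures (see e.g. [1]).

The positions are drawn once for each scale $2^n$, giving a set $S_n$. A droplet at $x$ consists of the part of $S_n$ within distance $O(2^n)$ of $x$, for each $n$ up to its scale. All droplets use the same sets $S_n$, and costs simply add up. The cost $w_n$ of a piece of $S_n$ is of order $q^{-\alpha}$ at the critical scale $2^n\approx q^{-\alpha}$. Up to a negligible term, it decays geometrically on both sides of that scale.

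### 2.3 Assembling the components

Passing from scale $2^{n-1}$ to scale $2^n$ costs $O(w_n)$ by the CBSEP motion and $O(w_1+\dots+w_n)$ by the East motion. The former is summable. The latter contributes about $\beta$ for each scale above the critical one. For unbalanced models, too, each East scale contributes $\beta$. Theorem 1 thus counts the scales above the critical one on which the East motion is needed.

| Class | East motion needed up to length | Total cost |
|---|---|---|
| (d), (g) | not needed | $\beta$ |
| (f) | $q^{-\alpha}\log(1/q)$ | $\beta\log\log(1/q)$ |
| (c), (e) | $q^{-O(1)}$ | $\beta\log(1/q)$ |
| (b) | $e^{O(\beta)}$ | $\beta^2$ |

## 3 Preliminaries

From now on $\mathcal U$ belongs to one of the classes (b)–(g), and $q$ is small enough. All constants, including implicit ones, depend only on $\mathcal U$.

### 3.1 Legal paths

A *legal path* is a finite sequence of configurations in which consecutive terms are equal or differ at one site $x$ with $c_x=1$. The reverse of a legal path is legal. So is the path obtained by adding a fixed set to every term. Moreover,
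$$\text{a legal path starting from a subset of }B(x,\varrho)\text{ stays inside }B(x,O(\varrho)).\tag{3.1}$$
Indeed, the intersection of the half-planes $\{y:\langle y-x,u\rangle\le\varrho\}$ over all stable unit vectors $u$ equals its own closure. It has diameter $O(\varrho)$, since every open semicircle contains a stable direction.

### 3.2 Directions

We use quasi-stable directions, as introduced in [6]. Rational directions are represented by primitive integer vectors. Let $\mathcal S=-\mathcal S$ be a finite set of rational directions, containing the axis directions and all directions orthogonal to a site of a rule.

Let $u,u'$ be consecutive in $\mathcal S$. For each site $x$ of a rule, $\langle x,\cdot\rangle$ has constant nonzero sign on the open arc between them. The arc is therefore entirely stable or entirely unstable, and in the first case $\alpha(u)=\alpha(u')=\infty$. Hence, if $u$ or $u'$ has finite difficulty, there is a rule $U$ with
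$$\langle x,u\rangle\le0\quad\text{and}\quad\langle x,u'\rangle\le0\qquad\text{for all }x\in U.\tag{3.2}$$
It also follows that $\mathcal S$ contains all isolated stable directions, and that the hard directions form a closed set with boundary in $\mathcal S$. Let $\bar\alpha\ge\alpha$ be the largest finite difficulty.

Let $J$ be a connected component of the set of easy directions which contains an open semicircle. Unless $\mathcal U$ is isotropic, $J$ is an open arc with hard endpoints, which coincide in the semi-directed case. If $\mathcal U$ is balanced, $J$ is longer than $\pi$. In that case we enlarge $\mathcal S$ so that $\mathcal S\cap J$ lies in no closed semicircle.

### 3.3 Helping sets

The next lemma is a version of [5, Lemmas 3.3 and 3.4]. We include a proof.

**Lemma 3.1** (Helping sets). *There are positive integers $\kappa,r$ such that the following holds for each $u\in\mathcal S$ of finite difficulty. There are a primitive vector $e_u\perp u$ and a set $Z_u\subset B(0,r)$ with $|Z_u|\le\alpha(u)$ such that, for all integers $j\ge0$,*
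$$j\kappa e_u\in[\mathbb H_u\cup Z_u]_\Lambda,$$
*where $\Lambda$ is the $r$-neighbourhood of the segment $[0,j\kappa e_u]$.*

*Proof.* For unstable $u$, take $Z_u=\varnothing$. Otherwise take $Z$ of size $\alpha(u)$ with $F=[\mathbb H_u\cup Z]\setminus\mathbb H_u$ infinite. By stability, $F$ lies on finitely many lines $\{\langle x,u\rangle=j\}$ with $j\ge0$, so it meets one of them infinitely often. Since $[\mathbb H_u\cup(Z+y)]\supset F+y$ whenever $\langle y,u\rangle\le0$, we may translate $Z$ so that this is the line $j=0$. Choose $e_u$ so that $F\cap\mathbb Ne_u$ is infinite.

Cut a strip containing $F$ into blocks $B_i=B_0+ime_u$, $i\in\mathbb Z$, longer than the range of the rules, with $Z\setminus\mathbb H_u\subset B_0$. For $i\ge0$,
$$F\cap B_{i+1}=[\mathbb H_u\cup(F\cap B_i)]\cap B_{i+1}.$$
The inclusion $\supset$ is monotonicity. Conversely, induction on the infection time shows that every site of $F$ beyond $B_i$ belongs to $[\mathbb H_u\cup(F\cap B_i)]$.

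Thus the pattern of $F$ in one block determines the next. There are finitely many patterns, so they are eventually periodic, and $F$ contains a progression $(j_0+\kappa\mathbb N)e_u$. For the same reason, each pattern produces the next using only sites at bounded distance from its block. Likewise, $Z$ produces $F\cap B_0$ using finitely many sites. So $Z_u=Z-j_0e_u$ works for large $r$. Finally, take a common multiple $\kappa$ and a common $r$ for all $u$. ∎

We increase $r$ so that every rule lies in $B(0,r)$.

### 3.4 Droplets

A *droplet* is a closed convex polygon whose outer normals are exactly the elements of $\mathcal S$, and whose sides have length at least $r_0$. We choose the integer $r_0\ge8r+8\kappa\max_{u\in\mathcal S}|u|$ large enough for the following to hold.

**(G)** If a boundary point of a droplet is at distance at least $r_0/4$ from the $u$-side along the boundary, then it is at distance more than $2r$ from the line containing that side.

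This is possible because, along the boundary from the $u$-side to the opposite side, the distance to that line grows at a rate bounded below.

Write $a_D(u)=\max_{x\in D}\langle x,u\rangle$. Both $a_D$ and the side lengths are additive under Minkowski sums. In particular, the sum of a droplet and a convex polygon or segment with normals in $\mathcal S$ is a droplet.

We need two fixed shapes, $P$ and $Q$. Suppose first that $\mathcal U$ is balanced and not isotropic. The vectors of $\mathcal S\cap J$ satisfy a linear relation with positive integer coefficients, so they are the outer normals of a convex lattice polygon $P$. All directions outside $J$ are maximised at the same vertex of $P$, which we place at the origin. After dilating $P$, every $u\in\mathcal S$ satisfies
$$a_P(u)=0\qquad\text{or}\qquad\big(u\in J\ \text{ and }\ a_P(u)\ge r|u|\big),\tag{3.3}$$
and all sides of $P$ have length at least $4r_0$.

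In all cases, let $Q=-Q$ be a droplet with integer vertices and sides of length at least $4r_0$, which contains $B(0,r)$, and contains $P$ if the latter has been defined. For isotropic $\mathcal U$ we set $P=Q$, and (3.3) holds again.

### 3.5 Scales

The mesoscopic scale is an arbitrary power of two
$$L=2^N\ge q^{-16\bar\alpha},\qquad\text{and we set}\qquad\lambda=\log L.$$
The main case is $\lambda=\Theta(\log(1/q))$. Larger values serve only to control the tail of $\tau_0$, and all estimates are uniform in $L$. Put
$$\beta=\begin{cases}q^{-\alpha}+\lambda^3&\text{if balanced},\\ \lambda^2q^{-\alpha}&\text{if unbalanced},\end{cases}\qquad\qquad\Phi=\begin{cases}\beta^2&\text{in class (b)},\\ \beta\lambda&\text{in classes (c), (e)},\\ \beta\log\lambda&\text{in class (f)},\\ \beta&\text{in classes (d), (g)}.\end{cases}$$
For the smallest admissible $L$ we have $\Phi=\Theta(\Psi)$.

Let $\varepsilon>0$ be a small constant, fixed in Section 7.1. The internal scale $\ell=2^{n_*}$ is the least power of two with $\ell(\varepsilon q)^\alpha\ge2\lambda$. Thus $\ell=\Theta(\lambda q^{-\alpha})$ and $2\le n_*<N$. Finally, set
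$$\delta_n=\min\big(2^nq^\alpha,\,2^{-n}q^{-\alpha}\big)^{1/2},\qquad w_n=\lambda+q^{-\alpha}\delta_n.$$
Summing geometric series, we get
$$\sum_n\delta_n\le\sum_n\delta_n^{1/\alpha}=O(1),\qquad\sum_{j\le n}\sum_{i\le j}\delta_i=O\big(\log(2+2^nq^\alpha)\big).\tag{3.4}$$

### 3.6 Slots and pebbles

**Definition 3.2** (Slots). Let $u\in\mathcal S$ and $1\le n\le N$. Suppose that $u$ is easy, or that $n=N$ and $\alpha(u)<\infty$. Partition each coset of $\kappa\mathbb Ze_u$ in $\mathbb Z^2$ into runs of $2^n$ consecutive points. These runs are the *slots* of *direction* $u$ and *order* $n$. Given a *mark* $x_\sigma\in\sigma$ for each slot $\sigma$, let
$$S_n=\bigcup_{\sigma\text{ of order }n}\big(x_\sigma+Z_{u(\sigma)}\big),$$
where $u(\sigma)$ is the direction of $\sigma$.

Slots of different directions are regarded as distinct. Until Section 7, the marks are arbitrary.

**Definition 3.3** (Pebbles). The *pebbles* centred at $x\in\mathbb Z^2$ are of three types:

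1. a pebble covering $\{x\}$, of price $\lambda$;
2. for each $1\le n<N$, a pebble covering $S_n\cap B(x,2^n)$, of price $w_n$;
3. a pebble covering $S_{n_*}\cap B(x,L)$, of price $\lambda$.

The *cost* $\|W\|$ of a finite set $W$ is the least total price of a list of pebbles covering it.

A list of pebbles is specified by types, orders and centres. Only the set it covers depends on the marks.

## 4 Extensions

In Sections 4.1 and 4.2 we only use that the cost is monotone and subadditive, vanishes on $\varnothing$, and takes finitely many values below any bound.

### 4.1 Heights

**Definition 4.1** (Height and reach). Let $E\subset\mathbb Z^2$, called the *environment*, and let $A,B$ be finite. The *height* $H_E(A,B)$ is the least $b\le\infty$ for which there are finite sets $A=W_0,\dots,W_m=B$ of cost at most $b$ such that $(E\cup W_i)_i$ is a legal path.

For a region $D$, the *reach* $R_E(A,D)$ is the least $b\ge\|A\|$ such that every site of $D$ belongs to $E\cup B$ for some $B$ with $H_E(A,B)\le b$.

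So the environment is free of charge, and the sites of $D$ need only be infected one at a time.

**Lemma 4.2** (Rules of the game). *The height is symmetric, and $H_E$ and $R_E$ are non-increasing in $E$. For finite $A,A',B,F$,*
$$H_E(A,B)\le\max\big(H_E(A,A'),H_E(A',B)\big),\qquad R_E(A,D)\le\max\big(H_E(A,A'),R_E(A',D)\big),\tag{4.1}$$
$$H_E(A\cup F,B\cup F)\le H_{E\cup F}(A,B)+\|F\|,\qquad R_E(A\cup F,D)\le R_{E\cup F}(A,D)+\|F\|,\tag{4.2}$$
$$H_E(A,A\cup B)\le R_E(A,B)+\|B\|.\tag{4.3}$$

*Proof.* Everything but (4.3) follows by reversing paths, concatenating them, or adding a fixed set to them. For (4.3), take $z\in B$. Follow a path from $A$ until $z$ is infected, then follow it backwards with $z$ added. This leads to $A\cup\{z\}$. Repeat for each site of $B$, keeping the sites already obtained. ∎

### 4.2 East and CBSEP chains

**Lemma 4.3** (Chains). *Let $A_0,\dots,A_m$ have cost at most $c$. Suppose that $R_E(A_j,A_{j+1})\le b$ for $j<m$, and that $R_E(A_m,D)\le b$. Then*
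$$R_E(A_0,D)\le b+c\lceil\log_2(m+1)\rceil.$$
*If also $R_E(A_{j+1},A_j)\le b$ for $j<m$, then $R_E(A_0,D)\le b+c$.*

*Proof.* Passing through $A_0\cup A_j$ and using Lemma 4.2 gives
$$R_E(A_0,D)\le\max\big(R_E(A_0,A_j),R_E(A_j,D)\big)+c.$$
The first claim follows by induction, splitting the $m+1$ links of the chain into two halves. For the second, (4.3) connects both $A_j$ and $A_{j+1}$ to their union at height at most $b+c$, and (4.1) concludes. ∎

### 4.3 Microscopic dynamics

We first show that the KCM can imitate bootstrap percolation in a rectangle with few infections at a time.

**Lemma 4.4** (Dissection). *If $\Lambda$ is a rectangle of any orientation with sides $1\le a\le a'$, then*
$$R_E\big(A,[D\cup E]_\Lambda\big)\le R_E(A,D)+O\big(\lambda a\log(2a'/a)\big).$$

*Proof.* For a finite set $\Lambda$, let $g(\Lambda)\ge 0$ be the least number such that $R_E(A,[D]_\Lambda)\le R_E(A,D)+\lambda g(\Lambda)$ for all $A,D,E$. As $R_E(A,D\cup E)=R_E(A,D)$, it is enough to bound $g$. Clearly $g(\varnothing)=0$. Suppose that $\Lambda=\Lambda_1\sqcup\Sigma\sqcup\Lambda_2$, with $\Lambda_1$ and $\Lambda_2$ at distance more than $r$. We claim that
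$$g(\Lambda)\le\max\big(g(\Lambda_1),g(\Lambda_2)\big)+|\Sigma|+O(1).\tag{4.4}$$

Build $[D]_\Lambda$ from $D$ one site at a time, and let $z_1,\dots,z_m$ be the sites added in $\Sigma$, in order. Put $\Sigma_i=\{z_1,\dots,z_i\}$ and $K_i=[D\cup\Sigma_i]_{\Lambda_1}\cup[D\cup\Sigma_i]_{\Lambda_2}$. A rule applied in $\Lambda_1$ does not involve $\Lambda_2$, and conversely. Hence $K_i$ contains all sites infected before $z_{i+1}$, and $K_m\supset[D]_\Lambda$. By (4.2),
$$R_E(A\cup\Sigma_i,K_i)\le R_{E\cup\Sigma_i}(A,K_i)+\lambda|\Sigma|\le b:=R_E(A,D)+\lambda\big(\max_jg(\Lambda_j)+|\Sigma|\big).$$
Some rule $U$ has $z_{i+1}+U\subset K_i$. Starting from $A\cup\Sigma_i$, add $z_{i+1}+U$ by (4.3), infect $z_{i+1}$, and undo the first stage while keeping $z_{i+1}$. This leads to $A\cup\Sigma_{i+1}$ at height at most $b+O(\lambda)$. Now (4.4) follows from (4.1).

Apply (4.4) repeatedly, each time halving the longer side of the rectangle by a closed strip of width $r$. The first $O(\log(2a'/a))$ strips have $O(a)$ sites each. After that both sides decrease geometrically, so the remaining steps contribute $O(a)$ in total. ∎

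Let $D\subset D'$ be droplets. We call $u\in\mathcal S$ *advancing* if $a_{D'}(u)>a_D(u)$. Let $D''$ be obtained from $D'$ by moving the line of each advancing side outwards by a distance $r$.

**Lemma 4.5** (Adding a layer). *Let $D\subset D'$ be droplets of diameter $O(L)$, with $a_{D'}-a_D=O(1)$ on $\mathcal S$. Suppose that for each advancing $u$ there is an $n$ such that:*

- *slots of direction $u$ and order $n$ are defined;*
- *the $u$-sides of $D$ and $D'$ have length at least $r_02^n$;*
- *$E\supset S_n\cap D''$.*

*Then $R_E(A,D')\le R_E(A,D)+O(\lambda^2)$ for all $A$.*

*Proof.* As $\theta$ increases from $0$ to $1$, the droplet $K=(1-\theta)D+\theta D'$ gains sites only when $a_K(u)$ is an integer for an advancing $u$. This happens $O(1)$ times. Fix such a time. The new sites lie on advancing sides of $K$, and we call all other sites of $K$ *old*. We will infect the new sites from the old ones and $E$ by $O(1)$ closures, each within a rectangle of size $O(1)\times O(L)$. The result then follows from Lemma 4.4.

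Consider an advancing side whose line contains sites. Let $u$ be its normal, and divide it into four quarters, ordered along $e_u$. The second quarter contains a slot $\sigma$ of direction $u$ and order $n$ in each coset of $\kappa\mathbb Ze_u$ on that line. By (G), each set $x_\sigma+Z_u$ lies in $D''$, hence in $E$. Also by (G), the sites $y$ with $\langle y,u\rangle<a_K(u)$ within distance $2r$ of the two middle quarters are interior to $K$, hence old. Lemma 3.1 therefore infects the whole third quarter.

Now proceed site by site from this quarter towards either corner, stopping just before it. Let $u'$ be the other normal at that corner, and take $U$ from (3.2). Let $z$ be the next site and $x\in U$. If $\langle x,u\rangle<0$, then $z+x$ is interior to $K$, by (3.2) and (G). If $\langle x,u\rangle=0$, then $x$ points away from the corner, so $z+x$ has already been infected. Thus $z$ is infected.

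It remains to treat a corner $z$ of an advancing side. For the rule $U$ given by (3.2) at that corner, $z+U$ lies in $K$ by (G), and contains no corner. So $z$ is infected too. ∎

### 4.4 Mobile droplets

The goal of the deterministic part is the following statement.

**Proposition 4.6** (Mobile droplet). *There are a vector $v\in\mathbb Z^2\setminus\{0\}$ depending only on $\mathcal U$ and, for each $x\in\mathbb Z^2$, a list $\Pi(x)$ of pebbles centred in $B(x,O(L))$, of total price $O(\beta)$, with the following property. For every choice of marks, there are sets $V(x)$ covered by $\Pi(x)$ and sets $E(x)\subset S_N\cap B(x,O(L))$ such that*
$$R_{E(x)}\big(V(x),\{x\}\cup V(x+v)\big)=O(\Phi)\qquad\text{for all }x.$$
*In classes (c)–(g), the same sets satisfy this bound with $-v$ in place of $v$ as well.*

We prove it for classes (b) and (g) in Section 5, and for the others in Section 6. All covers used there are explicit and do not depend on the marks.

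## 5 Balanced models

Throughout this section $\mathcal U$ is balanced.

### 5.1 Towers

For integers $s\ge1$, let
$$D_s=Q+sP,\qquad F_n(x,s)=S_n\cap(x+D_s).$$
The droplets $D_s$ increase with $s$. If $n<N$ and $s=O(2^n)$, then $O(1)$ pebbles of type 2 cover $F_n(x,s)$, so it costs $O(w_n)$. By (3.3) and Lemma 4.5,
$$R_E(A,x+D_{j+1})\le R_E(A,x+D_j)+O(\lambda^2)\quad\text{if }E\supset F_n(x,j+2)\text{ and }2^n\le4j=O(L).\tag{5.1}$$
A point of $sP$ is a combination of three vertices of $P$ with nonnegative coefficients summing to $s$. One coefficient is at least $s/3$, so
$$D_s=\bigcup_{v\text{ vertex of }P}(av+D_{s-a})\qquad\text{if }s\ge3a.\tag{5.2}$$

**Definition 5.1** (Towers). Let $T_1(x)$ be the set of all sites of $x+D_2$. For $2\le n<N$, let
$$T_n(x)=T_{n-1}(x)\cup F_n(x,2^n).$$
For $1\le n<N$, let $b_n$ be the supremum of
$$R_{F_{n+1}(x,s+1)}\big(T_n(x),x+D_s\big)$$
over $x\in\mathbb Z^2$ and integers $2^n\le s\le6\cdot2^n$.

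Observe that
$$T_n(x)\subset x+D_{2^n},\qquad\|T_n(x)\|=O(w_1+\dots+w_n)=O(\beta).\tag{5.3}$$
Also $b_1=O(\lambda^2)$, by (5.1). The next lemma handles the lower half of the range of $s$. The idea is that the inner tower enlarges the piece of $S_n$ in which it moves.

**Lemma 5.2** (Paving). *For $2\le n<N$, there is $\tilde b_n=b_{n-1}+O(w_n+\lambda^2)$ such that, for all $x$ and all integers $2^n\le s\le3\cdot2^n$,*
$$R_{F_{n+1}(x,s+1)}\big(T_n(x),x+D_s\big)\le\tilde b_n.$$

*Proof.* Let $E=F_{n+1}(x,s+1)$. For $2^n\le j\le s$, let $A_j=T_{n-1}(x)\cup F_n(x,j)$. Since $2^{n-1}\le j-1\le6\cdot2^{n-1}$, the definition of $b_{n-1}$ and (4.2) give
$$R_E(A_j,x+D_{j-1})\le b_{n-1}+O(w_n).$$
As $2^{n+1}\le4(j-1)$, we may apply (5.1) once or twice, with order $n+1$, to get
$$R_E\big(A_j,x+D_{\min(j+1,s)}\big)\le b_{n-1}+O(w_n+\lambda^2).$$
For $j<s$, this and (4.3) give $H_E(A_j,A_{j+1})\le b_{n-1}+O(w_n+\lambda^2)$. Since $A_{2^n}=T_n(x)$, we conclude by (4.1) and the case $j=s$. ∎

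### 5.2 East internal dynamics

**Proposition 5.3** (Balanced towers). *For $1\le n<N$, we have $b_n=O\big(\lambda^3+q^{-\alpha}\log(2+2^nq^\alpha)\big)$.*

*Proof.* Let $n\ge2$ and $3\cdot2^n<s\le6\cdot2^n$. Let $E=F_{n+1}(x,s+1)$, and let $z$ be a site of $x+D_s$. Choose $m\le3$ so that $s'=s-m2^n$ lies in $(2\cdot2^n,3\cdot2^n]$. Applying (5.2) $m$ times, we find sites $x=x_0,\dots,x_m$ with $z\in x_m+D_{s'}$, whose increments are $2^n$ times vertices of $P$.

For all $j$ we have $x_j+D_{s'+1}\subset x+D_{s+1}$, so Lemma 5.2 gives $R_E(T_n(x_j),x_j+D_{s'})\le\tilde b_n$. Moreover, $T_n(x_{j+1})\subset x_j+D_{s'}$. By Lemma 4.3 and (5.3), $R_E(T_n(x),\{z\})\le\tilde b_n+O(w_1+\dots+w_n)$. Therefore
$$b_n\le b_{n-1}+O(\lambda^2+w_1+\dots+w_n).$$
It remains to sum over $n$, using (3.4) and $N=O(\lambda)$. ∎

### 5.3 Isotropic internal dynamics

In the isotropic case a tower can be moved instead of copied.

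**Proposition 5.4** (Isotropic towers). *If $\mathcal U$ is isotropic, then $b_n=O(\beta)$ for $1\le n<N$.*

*Proof.* Call two sites *adjacent* if their difference is a vertex of $P=-P$. Let $h_n$ be the supremum, over adjacent $x,y$, of
$$H_{E'}\big(T_n(x),T_n(y)\big),\qquad\text{where }E'=F_{n+1}(x,2^{n+1})\cup F_{n+1}(y,2^{n+1}).$$
Since $T_1(y)\subset x+D_3$ and $T_1(x)\subset y+D_3$, (4.3) gives $h_1\le b_1+O(\lambda)=O(\lambda^2)$.

Let $n\ge2$ and $F=F_n(x,2^n)\cup F_n(y,2^n)$, so that $F\subset x+D_{2^n+1}$. Lemma 5.2 with $s=2^n+1$, together with (4.3), gives
$$H_{E'}\big(T_n(x),T_{n-1}(x)\cup F\big)\le\tilde b_n+\|F\|,$$
and the same holds for $y$. By (4.2), $H_{E'}(T_{n-1}(x)\cup F,T_{n-1}(y)\cup F)\le h_{n-1}+\|F\|$. Hence
$$h_n\le\max(\tilde b_n,h_{n-1})+O(w_n).$$

Next take $s$, $E$ and $z$ as in the proof of Proposition 5.3, and put $m=s-3\cdot2^n$. By (5.2) with $a=1$, there are successively adjacent sites $x=x_0,\dots,x_m$ with $z\in x_m+D_{3\cdot2^n}$. All the sets $F_{n+1}(x_j,3\cdot2^n+1)$ lie in $E$. We can thus move the tower from $x$ to $x_m$ at height at most $h_n$, and then reach $z$ by Lemma 5.2. This shows that $b_n\le\max(\tilde b_n,h_n)$.

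So $\max(b_n,h_n)$ increases by at most $O(w_n+\lambda^2)$ at step $n$. By (3.4), these increments sum to $O(q^{-\alpha}+\lambda^3)$. ∎

*Proof of Proposition 4.6 for classes (b) and (g).* Let $v$ be a nonzero vertex of $P$. Take $V(x)=T_{N-1}(x)$ and $E(x)=F_N(x,2^{N-1}+2)$. The droplet $x+D_{2^{N-1}+1}$ contains $x$ and $V(x+v)$, and also $V(x-v)$ in class (g). The required reach is therefore at most $b_{N-1}$. In class (b) this is $O(\beta\lambda)=O(\Phi)$, by Proposition 5.3. In class (g) it is $O(\beta)$, by Proposition 5.4. ∎

## 6 Non-isotropic models with finite number of stable directions

We now treat classes (c)–(f). Every direction has finite difficulty, so slots of order $N$ are defined for all of $\mathcal S$. List $\mathcal S$ in cyclic order as $u_0,\dots,u_{2k-1}$, so that $u_{i+k}=-u_i$, the direction $u_0$ is an endpoint of $J$, and $u_1,\dots,u_{k-1}\in J$. If $\mathcal U$ is unrooted, then $-u_1,\dots,-u_{k-1}$ are easy as well. Set $S=S_{n_*}\cup S_N$.

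### 6.1 Internal dynamics

**Lemma 6.1** (Seeds). *There are a droplet $D^{(0)}\ni0$ of diameter $O(\ell)$ and sets $T(x)\subset x+D^{(0)}$ of cost $O(\beta)$ such that*
$$R_{S\cap(x+D^{(0)}+Q)}\big(T(x),x+D^{(0)}\big)=O(\Phi).$$
*The sides of $D^{(0)}$ with normals $u_1,\dots,u_{k-1}$ have length at least $r_0\ell$. If $\mathcal U$ is unrooted, so do the opposite sides.*

*Proof.* In classes (e) and (f), take $T(x)=T_{n_*-1}(x)$ and $D^{(0)}=D_{\ell/2}$. As $P\subset Q$, the reach is at most $b_{n_*-1}$, which is $O(\beta\log\lambda)$ by Proposition 5.3. All sides with normal in $J$ are long enough, and in class (f) the arc $J$ omits only $u_0$.

In classes (c) and (d), take $D^{(0)}=\ell Q$. Let $T(x)$ consist of the sites of $x+D^{(0)}$ within distance $r$ of its boundary. Covering them individually costs $O(\lambda\ell)=O(\beta)$. Fix an unstable direction $u$. A rule contained in $\mathbb H_u$ infects the other sites of $x+D^{(0)}$ in increasing order of $\langle\cdot,u\rangle$. By Lemma 4.4, applied to a square of side $O(\ell)$, the reach is $O(\lambda\ell)$. ∎

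### 6.2 Mesoscopic dynamics

We lengthen the sides of the droplet one opposite pair at a time.

*Proof of Proposition 4.6 for classes (c)–(f).* For $0\le i<k$, let $v_i$ be the primitive vector orthogonal to $u_i$ which has positive scalar product with $u_{i+1},\dots,u_{i+k-1}$. Set
$$D^{(i+1)}=D^{(i)}+[0,r_0L]v_i.$$
The sides of $D^{(i)}$ with normals $\pm u_0,\dots,\pm u_{i-1}$ have length at least $r_0L$. We claim that, for $0\le i\le k$ and all $x$,
$$R_{S\cap(x+D^{(i)}+Q)}\big(T(x),x+D^{(i)}\big)=O(\Phi).\tag{6.1}$$

The case $i=0$ is Lemma 6.1. Assume (6.1) for some $i<k$, and put $E=S\cap(x+D^{(i+1)}+Q)$ and $x_j=x+jv_i$. The droplets
$$K_j=x_j+D^{(i)}+[0,1]v_i,\qquad0\le j<r_0L,$$
have union $x+D^{(i+1)}$, and $K_j$ contains $T(x_j)$ and $T(x_{j+1})$.

From $x_j+D^{(i)}$ to $K_j$, the advancing directions are of two kinds.

- The directions $u_{i+1},\dots,u_{k-1}$ are easy, and their sides have length at least $r_0\ell$.
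- The directions $-u_0,\dots,-u_{i-1}$ have sides of length at least $r_0L$.

Since $Q\supset B(0,r)$ and $E\supset S\cap(K_j+Q)$, Lemma 4.5 applies, with orders $n_*$ and $N$ respectively. Together with (6.1), it gives $R_E(T(x_j),K_j)=O(\Phi)$.

In classes (c) and (e), Lemma 4.3 now yields $R_E(T(x),K_m)=O(\Phi+\beta\lambda)=O(\Phi)$ for every $m<r_0L$.

In classes (d) and (f), the same argument applies from $x_{j+1}+D^{(i)}$ to $K_j$, with all advancing directions reversed. So $R_E(T(x_{j+1}),K_j)=O(\Phi)$ too, and the second part of Lemma 4.3 yields $R_E(T(x),K_m)=O(\Phi+\beta)=O(\Phi)$. This proves (6.1).

Finally, we let the droplet carry its own piece of $S_{n_*}$. Put
$$V(x)=T(x)\cup\big(S_{n_*}\cap(x+D^{(k)}+Q)\big),\qquad E(x)=S_N\cap(x+D^{(k)}+3Q).$$
The added piece is covered by $O(1)$ pebbles of type 3. By (6.1) and (4.2), $R_{E(x)}(V(x),x+D^{(k)})=O(\Phi)$. All sides of $D^{(k)}$ have length at least $r_0L$, so Lemma 4.5 with order $N$ extends this bound to $x+D^{(k)}+2Q$. That droplet contains $x$ and $V(x\pm v)$ for $v=(1,0)$. ∎

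## 7 Global dynamics

### 7.1 Random sprinkling

We construct the marks together with a configuration $\eta$ of law $\mu$. To avoid correlations, each slot receives its own independent share of the infections. Set
$$q_n=\varepsilon q\ \text{ for }n\in\{n_*,N\},\qquad q_n=\varepsilon q\,\delta_n^{1/\alpha}\ \text{ otherwise}.$$
For each slot $\sigma$ of direction $u$ and order $n$, and each $x\in\sigma$, take two random subsets $\zeta_{\sigma,x}$ and $\zeta'_{\sigma,x}$ of $x+Z_u$. Each site is included with probability $q_n$, and all choices are independent.

The union of all these sets has a product law of constant density, at most $2\sum_nq_n\sum_u|Z_u|$. By (3.4), we can fix $\varepsilon$ so that this is at most $q/2$. Adding an independent product set $\zeta_0$ of suitable density $q_0\ge q/2$, we obtain a set $\eta$ of law $\mu$.

Call $\sigma$ *lucky* if $\zeta_{\sigma,x}=x+Z_u$ for some $x\in\sigma$. In that case let $x_\sigma$ be the first such $x$, so that $x_\sigma+Z_u\subset\eta$. Otherwise choose $x_\sigma$ uniformly in $\sigma$, independently of everything else. The sets $\zeta'_{\sigma,x}$ will serve to hide the helping sets of unlucky slots.

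For a list $\Pi$ of pebbles, let $Y$ be the set of centres of its pebbles of type 1. Let $\Sigma$ be the set of slots which have the order of one of its other pebbles and come within distance $r$ of that pebble's ball. Let $\Sigma^*$ be the set of unlucky slots in $\Sigma$. Everything covered by $\Pi$ lies in $\eta\cup X_\Pi$, where
$$X_\Pi=Y\cup\bigcup_{\sigma\in\Sigma^*}\big(x_\sigma+Z_{u(\sigma)}\big).$$
We call $\Pi$ *lucky* if $Y\subset\zeta_0$ and $\Sigma^*=\varnothing$. A lucky list covers only sites of $\eta$.

The next lemma justifies the prices in Definition 3.3.

**Lemma 7.1** (Price of a list). *Let $\Pi$ be a deterministic list of total price $p$.*

1. *It is lucky with probability at least $e^{-O(p)}$.*
2. *There is a random variable $\rho_\Pi\ge0$ with $\mathbb E[\rho_\Pi^3]\le e^{O(p)}$ such that, for all measurable $g\ge0$,*
$$\mathbb E\Big[2^{|X_\Pi|}\sum_{W\subset X_\Pi}g(\eta\cup W)\Big]\le\mathbb E\big[\rho_\Pi\,g(\eta)\big].$$

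*Proof.* Write $n(\sigma)$ for the order of $\sigma$, and put
$$\theta_n=2^nq_n^\alpha,\qquad y_n=\log\big(1+e^{-\theta_n}(1+1/\theta_n)^2\big).$$
We first check that
$$|Y|\log(1/q)+\sum_{\sigma\in\Sigma}y_{n(\sigma)}=O(p).\tag{7.1}$$
The first term is at most $\lambda|Y|\le p$. A pebble of order $n_*$, of type 2 or 3, involves $O(L^2)$ slots, and $y_{n_*}=O(L^{-2})$ because $\theta_{n_*}\ge2\lambda$. A pebble of another order $n$ involves $O(2^n)$ slots, and there are two cases.

- If $2^nq^\alpha=\delta_n^2$, then $\theta_n=\varepsilon^\alpha\delta_n^3$, so $2^ny_n=O\big(q^{-\alpha}\delta_n^2\log(2/\delta_n)\big)$.
- If $2^nq^\alpha=\delta_n^{-2}$, then $\theta_n=\varepsilon^\alpha/\delta_n$, so $2^ny_n=O\big(q^{-\alpha}\delta_n^{-2}e^{-\varepsilon^\alpha/\delta_n}\big)$.

Both bounds are $O(q^{-\alpha}\delta_n)=O(w_n)$, which proves (7.1).

The slots of $\Sigma$ have order less than $N$, so their helping sets have at most $\alpha$ sites. They are unlucky independently, each with probability at most $(1-q_n^\alpha)^{2^n}\le e^{-\theta_n}$, where $n$ is its order. From $1-e^{-\theta}\ge\theta/(1+\theta)$ we get
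$$(1-e^{-\theta_n})^{-1}\le1+e^{-\theta_n}(1+1/\theta_n)\le e^{y_n}.$$
So $\Pi$ is lucky with probability at least $(q/2)^{|Y|}\prod_{\sigma\in\Sigma}e^{-y_{n(\sigma)}}$, and (7.1) gives the first claim.

For the second, condition on all the sets $\zeta_{\sigma,x}$ and all the marks. Every $W\subset X_\Pi$ is a union of sets $W_0\subset Y$ and $W_\sigma\subset x_\sigma+Z_{u(\sigma)}$, for $\sigma\in\Sigma^*$. Adding $W$ to $\eta$ amounts to adding $W_0$ to $\zeta_0$ and each $W_\sigma$ to $\zeta'_{\sigma,x_\sigma}$.

If $\zeta$ is a product set of density $a$ and $W'$ is fixed, the law of $\zeta\cup W'$ has density $a^{-|W'|}\mathbf 1_{W'\subset\zeta}$ with respect to that of $\zeta$. We sum these densities over $W_0$ and the $W_\sigma$. We then average over the marks of the unlucky slots, on which $\eta$ does not depend. Since $|X_\Pi|\le|Y|+\alpha|\Sigma^*|$ and $2(1+1/q_0)\le6/q$, the desired inequality holds with
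$$\rho_\Pi=(6/q)^{|Y|}\prod_{\sigma\in\Sigma^*}\rho_\sigma,\qquad\rho_\sigma=\frac{2^\alpha}{|\sigma|}\sum_{x\in\sigma}\big(1+1/q_{n(\sigma)}\big)^{|\zeta'_{\sigma,x}|}.$$

For $\sigma$ of order $n$, the $2^n$ summands in $\rho_\sigma$ are independent copies of a variable $\xi$ with
$$\mathbb E[\xi^j]\le\big(1+q_n(2/q_n)^j\big)^\alpha=O\big(q_n^{-\alpha(j-1)}\big),\qquad j=1,2,3.$$
Expanding the cube gives $\mathbb E[\rho_\sigma^3]=O(1+\theta_n^{-1}+\theta_n^{-2})$. The $\rho_\sigma$ are independent of each other and of $\Sigma^*$. Using $1+Cx\le(1+x)^C$ for $C\ge1$, we obtain
$$\mathbb E[\rho_\Pi^3]\le(6/q)^{3|Y|}\prod_{\sigma\in\Sigma}\big(1+e^{-\theta_{n(\sigma)}}\mathbb E[\rho_\sigma^3]\big)\le(6/q)^{3|Y|}\prod_{\sigma\in\Sigma}e^{O(y_{n(\sigma)})},$$
and (7.1) concludes the proof. ∎

### 7.2 East and CBSEP global paths

**Lemma 7.2** (Reaching the origin). *There is a deterministic family $\mathfrak F$ of $e^{O(\Phi)}$ lists, each of total price $O(\Phi)$, such that the following holds with probability at least $1-e^{-\sqrt L}$. Some legal path leads from $\eta$ to a configuration containing the origin, and each of its terms has the form $\eta\cup W$ with $W\subset X_\Pi$ for some $\Pi\in\mathfrak F$.*

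*Proof.* We use the notation of Proposition 4.6. Let $M=\lceil e^{C\beta}\rceil$ for a large constant $C$. Put $x_j=-jv$ for $0\le j\le M$, and $E=\bigcup_jE(x_j)$.

*The good event.* Select at least $M/L^2$ of the $x_j$, at mutual distances at least $L^2$. Their lists $\Pi(x_j)$ involve disjoint sets of sites and slots. They are therefore lucky independently, each with probability at least $e^{-O(\beta)}$ by Lemma 7.1. As $\beta\ge\lambda$, for large $C$ the probability that none is lucky is at most $e^{-L}$.

Only $O(ML^2)$ slots of order $N$ can contribute to $E$. Each is unlucky with probability at most $\exp(-L(\varepsilon q)^{\bar\alpha})\le\exp(-L^{3/4})$, whereas $\log M=O(\lambda^3L^{1/16})$. So, with probability at least $1-e^{-\sqrt L}$, we have $E\cup V(x_m)\subset\eta$ for some $m\le M$. Assume that this holds.

*The path.* To account for the positions of distant droplets, we use a second cost,
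$$\|W\|^*=\min\sum_i\big(\beta+\|W_i\|\big).$$
The minimum is over decompositions of $W$ into *clusters* $W_i$ of diameter at most $L^2$. This cost has the properties listed at the start of Section 4, so Lemma 4.3 applies to it.

By (3.1), the paths provided by Proposition 4.6 at $x$ stay in $B(x,O(L))$, so each of their terms forms a single cluster. The bounds of that proposition thus hold for $\|\cdot\|^*$, and $\|V(x)\|^*=O(\beta)$.

Apply Lemma 4.3 to $V(x_m),\dots,V(x_0)$, with target $\{0\}$ and environment $E$. In class (b), its first part bounds the reach by $O(\Phi+\beta\log M)=O(\Phi)$. In the other classes, its second part bounds it by $O(\Phi+\beta)=O(\Phi)$. Adding $\eta$ to the resulting path gives a legal path from $\eta$ which infects the origin. Its terms are of the form $\eta\cup W$, where $\|W\|^*=O(\Phi)$ and, by (3.1), $W\subset B(0,O(M))$.

*The lists.* Such a set $W$ has $O(\Phi/\beta)$ clusters, covered by $O(\Phi/\lambda)$ pebbles of total price $O(\Phi)$. We locate each cluster by one of its sites, in $O(M^2)=e^{O(\beta)}$ ways. Each pebble used for the cluster is centred within $2L^2$ of that site, which leaves $e^{O(\lambda)}$ choices for it. Listing the pebbles cluster by cluster, we get $e^{O(\Phi)}$ possible lists, regardless of the marks. Let $\mathfrak F$ be their family. If $\Pi$ covers $W$, then $W\setminus\eta\subset X_\Pi$, as required. ∎

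### 7.3 The infection time

The two lemmas yield a weak Poincaré inequality, in the sense of [21], for the process killed at time $\tau_0$.

**Proposition 7.3** (Weak Poincaré inequality). *There is a constant $C$ such that, for all admissible $L$, all $K>0$ and all measurable $f$ with values in $[0,1]$ which vanish when the origin is infected,*
$$\mu(f^2)\le K\,\mathcal D(f)+e^{-\sqrt L}+e^{C\Phi}K^{-2}.$$

*Proof.* Let $g(\omega)=\sup_xc_x(\omega)\big(f(\omega\triangle\{x\})-f(\omega)\big)^2$. Then $g\le1$ and $\mu(g)\le2\mathcal D(f)/q$. On the event of Lemma 7.2, erase the loops of the path and sum the increments of $f$ along it. With the Cauchy–Schwarz inequality, this gives
$$f(\eta)^2\le\Big(\sum_{\Pi\in\mathfrak F}\sum_{W\subset X_\Pi}\sqrt{g(\eta\cup W)}\Big)^2\le|\mathfrak F|\sum_{\Pi\in\mathfrak F}2^{|X_\Pi|}\sum_{W\subset X_\Pi}g(\eta\cup W).$$
Set $\rho=|\mathfrak F|\sum_{\Pi\in\mathfrak F}\rho_\Pi$. By Lemma 7.1,
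$$\mu(f^2)\le e^{-\sqrt L}+\mathbb E[\rho\,g(\eta)],\qquad\mathbb E[\rho^3]\le e^{O(\Phi)}.$$
Since $g\le1$, we have $\rho g\le ag+\rho^3/a^2$ for every $a>0$. Take $a=qK/2$, and note that $4/q^2\le e^{O(\Phi)}$. ∎

*Proof of Theorem 1.* By the results quoted in Section 1.3, only the upper bounds in (b)–(g) remain. Let $f_t(\omega)=\mathbb P_\omega(\tau_0>t)$. The semigroup of the killed process is self-adjoint. Its Dirichlet form is the restriction of $\mathcal D$ to functions vanishing when the origin is infected (see e.g. [3]). Hence $\varphi(t)=\mu(f_t^2)$ satisfies
$$\varphi(t)=\mathbb P_\mu(\tau_0>2t),\qquad\varphi'(t)=-2\mathcal D(f_t).$$
By Proposition 7.3, $\varphi'\le-\frac2K\big(\varphi-e^{-\sqrt L}-e^{C\Phi}K^{-2}\big)$. Integrating, we obtain, for all $t$, $K$ and admissible $L$,
$$\mathbb P_\mu(\tau_0>t)\le e^{-t/K}+e^{-\sqrt L}+e^{C\Phi}K^{-2}.\tag{7.2}$$

Let $\Phi_0=\Theta(\Psi)$ be the value of $\Phi$ for the smallest admissible $L$, and let $t\ge e^{6C\Phi_0}$. Take $K=t^{2/3}$, and let $L$ be the least power of two which is at least $\max(q^{-16\bar\alpha},\log^4t)$.

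We claim that $C\Phi\le\frac16\log t$. If $\log^4t\le q^{-16\bar\alpha}$, this holds because $\Phi=\Phi_0$. Otherwise $q^{-2\alpha}\le\sqrt{\log t}$ and $\lambda=O(\log\log t)$, so that $\Phi\le\beta^2\le4\lambda^6q^{-2\alpha}=o(\log t)$.

Thus (7.2) becomes
$$\mathbb P_\mu(\tau_0>t)\le e^{-t^{1/3}}+e^{-\log^2t}+t^{-7/6}.$$
Integrating over $t$ gives $\mathbb E_\mu[\tau_0]\le e^{6C\Phi_0}+O(1)=\exp(O(\Psi))$. ∎
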